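\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Log}{Log}

\title[Eisenstein cocycles and Sperner's lemma]{Eisenstein cocycles over imaginary quadratic fields and Sperner's lemma}
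\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fl\'orez, Karabulut and Wong which expresses partial Hecke $L$-functions of an extension of an imaginary quadratic field as values of an Eisenstein cocycle. The cocycle relation lets us exchange the units, one at a time, for eigenvectors. This turns the infinite sum at the center of the theorem into a finite count of simplices, which is given by Sperner's lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Eisenstein cocycles and sums over units}

A partial zeta function of a number field is a sum over a coset of a lattice, taken modulo a group of units. An Eisenstein series is a sum over the whole coset. To pass from the first to the second, one writes a negative power of the norm form as the sum of the translates, under the units, of finitely many rational functions
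\begin{equation}\label{intro-f}
\frac{\det(\sigma_1,\dots,\sigma_n)}{(x\sigma_1)\cdots(x\sigma_n)}
\end{equation}
or of their derivatives. Colmez \cite[Chapitre III]{Col} obtained a decomposition of this kind for extensions of an imaginary quadratic field. Sczech \cite{Scz} used the cocycle relation satisfied by \eqref{intro-f} to construct his Eisenstein cocycle on $GL_n(\Q)$, and recovered from it the zeta values of totally real fields. The corresponding cocycle $\Psi_s$ over an imaginary quadratic field was introduced by Obaisi for $n=2$ (see \cite[\S2.1]{FKW}), and by Fl\'orez, Karabulut and Wong \cite{FKW} for all $n$.

Since then, Bergeron, Charollois and Garc\'ia \cite{BCG} have constructed a smoothed cocycle from differential forms on the symmetric space, and have used it to prove the conjecture of Sczech and Colmez on critical values. Its $p$-adic properties and its relation to $\Psi_s$ are studied in \cite{Flo}. The purpose of the present paper is to prove the main theorem of \cite{FKW}, for the same cocycle, the same cycle and the same range of $s$, by a much shorter argument.

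\subsection{Main result}

Let $K\subset\CC$ be an imaginary quadratic field and $F/K$ an extension of degree $n\geq2$. Let $\ff$ be a nonzero integral ideal of $F$ and $U_\ff$ the group of units congruent to $1$ modulo $\ff$. In the subgroup of $U_\ff$ defined by $N_{F/K}(\epsilon)=1$, choose a complement $V_\ff$ to the torsion. It is free of rank $n-1$ and has finite index in $U_\ff$.

Take integers $k\geq0$ and $l\geq1$ for which
\[
\lambda(\xi)=\overline{N_{F/K}(\xi)}^{\,k}\,N_{F/K}(\xi)^{-l}
\]
is trivial on $U_\ff$. Let $\chi$ be a character of the group of fractional ideals prime to $\ff$ such that $\chi((\xi))=\lambda(\xi)$ whenever $\xi\equiv1\bmod\ff$. To an integral ideal $\fb$ prime to $\ff$ is attached the series
\[
\mathcal L_\ff(\chi,\fb;s)=\sum_{\mathfrak a\sim_\ff\fb}\frac{\chi(\mathfrak a)}{N_{F/\Q}(\mathfrak a)^s},
\]
taken over the integral ideals in the ray class of $\fb$ modulo $\ff$.

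\begin{theorem}[{\cite[Theorem 1.2.1]{FKW}}]\label{main}
Let $\mathrm{Re}(s)>1+\frac k2$. There are an $(n-1)$-cocycle $\Psi_s$ on an arithmetic subgroup $\Gamma$ of $GL_n(K)$, an embedding of $V_\ff$ in $\Gamma$, and an $(n-1)$-cycle $\E$ on $V_\ff$, such that
\[
\mathcal L_\ff(\chi,\fb;s)=\frac{\chi(\fb)}{N_{F/\Q}(\fb)^s}\,C_{F/K,\chi}\,\Psi_s(\E).
\]
The constant $C_{F/K,\chi}$ does not depend on $s$ or $\fb$.
\end{theorem}

The cocycle takes values in a space of functions. The point at which $\Psi_s(\E)$ is evaluated, and the constant, are given in Corollary \ref{param}.

The difficulty of the theorem lies in the decomposition of the norm form, which is Lemma \ref{key} below. Its proof in \cite[\S4]{FKW}, modelled on \cite[Lemma 6]{Scz}, is by exhaustion. One constructs auxiliary units subject to a system of inequalities and passes to a subgroup of finite index. One then compares two triangulations of a large parallelepiped by induction on its faces, estimates the resulting boundary chain, and computes three limits.

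None of these steps is needed here. We keep the given units and the given triangulation, and change the vectors attached to its vertices. By the cocycle relation, a change at one vertex does not affect the sum. The estimate that makes $\Psi_s$ converge then allows us to change every vertex, and we attach to each unit $\epsilon$ the eigenvector belonging to the largest conjugate of $\xi\epsilon$, where $\xi\in F$ is the point of evaluation. Every term of the new sum is either zero or, up to sign, the desired answer. It remains to add up the signs, and this is Sperner's lemma. Apart from textbook algebraic number theory, we use only dominated convergence and two basic properties of the Brouwer degree.

Several ingredients come from earlier work. The definitions and the unfolding in Section \ref{sec-values} are those of \cite{Scz,FKW}. The convergence of the series goes back to \cite{Col}, and the bound of Lemma \ref{decay} occurs in \cite[\S2.4]{FKW}; we include proofs of both. Gunnells and Sturm \cite{GS} prove a dual decomposition for totally real fields, again by exhaustion. On the way they combine absolute convergence with the cocycle relation to show that their sum does not depend on the choice of a rational fan. Degree theory was applied to the triangulation used here by Diaz y Diaz and Friedman \cite{DF}, in order to remove the need for special units from the construction of Shintani domains; see \cite{CDG} for a proof of their theorem by cocycles. The proof of Sperner's lemma \cite{Spe} through the degree of a simplicial map is classical, see \cite{Iva}. The step we have not found in the literature is the exchange of units for eigenvectors, which makes the sum finite.

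In Section \ref{sec-cocycle} we construct $\Psi_s$ and prove its convergence. In Section \ref{sec-values} we define $\E$ and deduce Theorem \ref{main} from Lemma \ref{key}. That lemma is proved in Section \ref{sec-proof}.

\section{The Eisenstein cocycle}\label{sec-cocycle}

Throughout, $x$ is a row vector and the $\sigma_j$ are column vectors, so that $x\sigma_j$ is a scalar. For $\sigma=(\sigma_1,\dots,\sigma_n)$ we write $f(\sigma)(x)$ for the function \eqref{intro-f}.

\subsection{The case $n=2$}\label{n2}

We first illustrate the method; nothing in this subsection is needed later. Let $A\in SL_2(K)$ be the matrix of a unit, with an expanding eigenvector $M_1$ and a contracting eigenvector $M_2$. In the simplest situation, the sum to be computed is
\[
\sum_{a\in\Z}f(v_a,v_{a+1})(x),\qquad v_a=\text{the first column of }A^a .
\]
Since $f(v,v')+f(v',v'')=f(v,v'')$, replacing a single $v_a$ by another vector does not change this sum. Replace $v_a$ by $M_1$ if $|xA^aM_1|\geq|xA^aM_2|$, and by $M_2$ otherwise. When this has been done for every $a$, the sequence reads $\dots,M_2,M_2,M_1,M_1,\dots$, and the only nonzero term is
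\[
f(M_2,M_1)(x)=-\frac{\det(M_1,M_2)}{(xM_1)(xM_2)} .
\]
The denominator is the norm form. Section \ref{sec-proof} justifies this procedure for all $n$.

\subsection{The rational cocycle}

Let $H=\CC[X_1,\dots,X_n]$, with the action $(AP)(X)=P(XA)$ of $GL_n(\CC)$. For $P\in H$, and for $x$ with all $x\sigma_j\neq0$, put
\[
f(\sigma)(P,x)=P(-\partial_{x_1},\dots,-\partial_{x_n})f(\sigma)(x).
\]
This is alternating in the $\sigma_j$, and is unchanged when a $\sigma_j$ is multiplied by a nonzero scalar.

\begin{lemma}[Sczech]\label{formal}
Let $A\in GL_n(\CC)$. Wherever the denominators are nonzero,
\begin{gather}
\sum_{j=0}^n(-1)^jf(\sigma_0,\dots,\widehat{\sigma_j},\dots,\sigma_n)(P,x)=0,\label{cocycle}\\
f(A\sigma)(P,x)=\det(A)\,f(\sigma)(A^TP,xA).\label{equiv}
\end{gather}
\end{lemma}

\begin{proof}
Place a row of ones above the $n\times(n+1)$ matrix with columns $\sigma_j/(x\sigma_j)$. The new row is $x$ times the old matrix, so the determinant vanishes. Expanding along this row gives \eqref{cocycle} for $P=1$. For $P=1$, \eqref{equiv} is immediate from \eqref{intro-f}. The general cases follow by differentiation.
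\end{proof}

\begin{definition}[The rational cocycle]
For $x\neq0$ and $A\in GL_n(\CC)$, let $\tau(A,x)$ be the first column of $A$ whose product with $x$ is nonzero. For $\mathfrak A=(A_1,\dots,A_n)$ set
\[
\psi(\mathfrak A)(P,x)=f\big(\tau(A_1,x),\dots,\tau(A_n,x)\big)(P,x),
\]
and extend $\psi$ linearly to chains.
\end{definition}

Since $\tau(AA_i,x)=A\,\tau(A_i,xA)$, Lemma \ref{formal} gives
\begin{equation}\label{psi}
\begin{gathered}
\sum_{j=0}^n(-1)^j\psi(A_0,\dots,\widehat{A_j},\dots,A_n)=0,\\
\psi(A\mathfrak A)(P,x)=\det(A)\,\psi(\mathfrak A)(A^TP,xA).
\end{gathered}
\end{equation}

\subsection{The cocycle $\Psi_s$}

Let $\bL=\Lambda_1\times\dots\times\Lambda_n$ be a product of fractional ideals of $K$, and let $\Gamma=\{A\in GL_n(K):\bL A=\bL\}$. Let $R_n$ be the set of matrices $M=(\rho_j(m_i))_{i,j}$, where $m_1,\dots,m_n$ is a basis of some extension $F/K$ of degree $n$ and $\rho_1,\dots,\rho_n$ are the $K$-embeddings of $F$ in $\CC$. Write $M_j$ for the columns of $M$. If $x\in K^n$ corresponds to $\xi=\sum x_im_i\in F$, then $xM_j=\rho_j(\xi)$. Hence the form
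\[
Q(x)=Q_M(x)=\prod_{j=1}^n xM_j
\]
satisfies $Q(x)=N_{F/K}(\xi)$ and $|Q(x)|^2=N_{F/\Q}(\xi)$.

Let $S$ be the space of complex functions $h(P,\bu,M)$ on $H\times K^n/\bL\times R_n$ which depend on $M$ only through $Q_M$. (Without this condition one gets the larger coefficient space of \cite{FKW}.) It is a $\Gamma$-module under
\[
(Ah)(P,\bu,M)=\det(A)\,h(A^TP,\bu A,A^{-1}M).
\]

\begin{definition}[The Eisenstein cocycle]
For $\mathfrak A\in\Gamma^n$ put
\begin{equation}\label{Psi}
\Psi_s(\mathfrak A)(P,\bu,M)=\sideset{}{'}\sum_{x\in\bL+\bu}\psi(\mathfrak A)(P,x)\,\Omega^k_s(x,M),
\end{equation}
where $\Omega^k_s(x,M)=\overline{Q_M(x)}^{\,k}\,|Q_M(x)|^{-2s}$. Here and below, a prime means that zero is omitted.
\end{definition}

\begin{theorem}\label{thm-cocycle}
For $\mathrm{Re}(s)>1+\frac k2$, the map $\Psi_s$ is a homogeneous cocycle, and so defines a class in $H^{n-1}(\Gamma,S)$.
\end{theorem}

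\begin{proof}
The series converges absolutely by Theorem \ref{conv} below. Multiply the two relations \eqref{psi} by $\Omega^k_s(x,M)=\Omega^k_s(xA,A^{-1}M)$ and sum over $x$, noting that $(\bL+\bu)A=\bL+\bu A$.
\end{proof}

\subsection{Convergence}

Fix $M\in R_n$, belonging to the field $F$, and give $\CC^n$ the norm $\|x\|=\max_j|xM_j|$. The next two lemmas will be used again in Section \ref{sec-proof}.

\begin{lemma}\label{decay}
Given a complex $n\times n$ matrix $\sigma$, a polynomial $P$ and $\delta>0$, there is a constant $C$ such that $|f(\sigma)(P,x)|\leq C\|x\|^{-1}$ whenever $|x\sigma_j|\geq\delta$ for all $j$.
\end{lemma}

\begin{proof}
If $\det\sigma=0$, the function vanishes. Otherwise $\max_j|x\sigma_j|$ is a norm equivalent to $\|x\|$. The function is a fixed linear combination of products $\prod_j(x\sigma_j)^{-1-r_j}$ with $r_j\geq0$. In each product keep one factor $(x\sigma_j)^{-1}$ with $|x\sigma_j|$ maximal, and bound every other factor by $\delta^{-1}$.
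\end{proof}

For $\epsilon\in\cO_F^\times$, let $\varrho(\epsilon)\in GL_n(K)$ be the matrix for which $x\varrho(\epsilon)$ corresponds to $\xi\epsilon$. Thus
\begin{equation}\label{eigen}
\varrho(\epsilon)M_j=\rho_j(\epsilon)M_j\qquad(1\leq j\leq n).
\end{equation}
Let $W=\{t\in\R^n:\sum t_j=0\}$, with the Euclidean norm $|t|$. By Dirichlet's unit theorem, $\Log\epsilon=(\log|\rho_j(\epsilon)|)_j$ maps $\cO_F^\times$ with finite kernel onto a full lattice in $W$. For nonzero $x\in K^n$ put
\[
\ell(x)=\Big(\log|xM_j|-\tfrac1n\log|Q(x)|\Big)_j\in W .
\]
As $|N_{F/K}(\epsilon)|=1$, we have $|Q(x\varrho(\epsilon))|=|Q(x)|$ and $\ell(x\varrho(\epsilon))=\ell(x)+\Log\epsilon$. Note also that
\begin{equation}\label{max}
\max_jt_j\geq|t|/n\qquad(t\in W).
\end{equation}
Indeed, if $T\geq0$ is the maximum, then $|t|^2\leq\sum(T-t_j)^2\leq\big(\sum(T-t_j)\big)^2=n^2T^2$.

\begin{lemma}\label{orbit}
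There is a constant $C$ such that, for all nonzero $x\in K^n$,
\[
\sum_{\epsilon\in\cO_F^\times}\|x\varrho(\epsilon)\|^{-1}\leq C\,|Q(x)|^{-1/n}.
\]
\end{lemma}

\begin{proof}
By \eqref{max}, $\|x\|\geq|Q(x)|^{1/n}e^{|\ell(x)|/n}$. So the sum is at most $|Q(x)|^{-1/n}\theta(\ell(x))$, where $\theta(t)=\sum_\epsilon e^{-|t+\Log\epsilon|/n}$. We have $\theta(t)\leq e^{|t|/n}\theta(0)<\infty$, and $\theta$ is periodic under a full lattice in $W$. Hence $\theta$ is bounded.
\end{proof}

\begin{theorem}\label{conv}
The series \eqref{Psi} is absolutely convergent for $\mathrm{Re}(s)>1+\frac k2$ and all $\mathfrak A$, $P$, $\bu$ and $M$.
\end{theorem}

\begin{proof}
The products of the vectors $x\in\bL+\bu$ with the columns of $A_1,\dots,A_n$ lie in one fractional ideal of $K$. This ideal is discrete in $\CC$, so the nonzero products are bounded away from zero. Lemma \ref{decay}, applied to finitely many $\sigma$, gives $|\psi(\mathfrak A)(P,x)|\leq C\|x\|^{-1}$.

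The corresponding elements $\xi$ lie in one fractional ideal $\mathfrak c$ of $F$. Group them by the ideal $\mathfrak a=(\xi)$ and apply Lemma \ref{orbit}. The series is then majorized by a constant times
\[
\sum_{0\neq\mathfrak a\subset\mathfrak c}N_{F/\Q}(\mathfrak a)^{-\mathrm{Re}(s)+\frac k2-\frac1{2n}},
\]
which is a multiple of the Dedekind zeta series of $F$ at a point greater than $1$.
\end{proof}

\section{Values of $L$-functions}\label{sec-values}

We return to the data $F$, $\ff$, $\fb$, $\chi$ of the introduction, and assume $\mathrm{Re}(s)>1+\frac k2$.

\subsection{The partial $L$-function as a sum over a coset}

For $r\in\fb^{-1}$, the group $U_\ff$ preserves $r+\ff\fb^{-1}$, and we put
\[
\mathcal L(\fb,r,s)=\sideset{}{'}\sum_{\xi\in(r+\ff\fb^{-1})/U_\ff}\lambda(\xi)\,N_{F/\Q}(\xi)^{-s}.
\]
The integral ideals in the ray class of $\fb$ are the ideals $\xi\fb$ with $0\neq\xi\in1+\ff\fb^{-1}$, and the ideal determines $\xi$ up to $U_\ff$. Since $\chi(\xi\fb)=\lambda(\xi)\chi(\fb)$, this gives
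\begin{equation}\label{partial}
\mathcal L_\ff(\chi,\fb;s)=\frac{\chi(\fb)}{N_{F/\Q}(\fb)^s}\,\mathcal L(\fb,1,s).
\end{equation}

\subsection{The cycle and the parametrization}

By the structure theorem for modules over a Dedekind domain, we can write
\[
\ff\fb^{-1}=\Lambda_1m_1+\dots+\Lambda_nm_n,\qquad r=u_1m_1+\dots+u_nm_n,
\]
with a basis $m_1,\dots,m_n$ of $F/K$, fractional ideals $\Lambda_i$ of $K$, and $u_i\in K$. This fixes $\bL$, $\Gamma$, $\bu$ and $M$, and identifies $\bL+\bu$ with $r+\ff\fb^{-1}$.

Let $V$ be a subgroup of finite index in $V_\ff$, and let $\epsilon_1,\dots,\epsilon_{n-1}$ be any basis of $V$. The group $\fV=\varrho(V)\subset\Gamma$ has the basis $A_j=\varrho(\epsilon_j)$, and acts freely on the nonzero elements of $\bL+\bu$.

From now on $P(X)=\prod_j(XM^{-T})_j$. In the coordinates $y=xM$ we have $P(-\partial_x)=\prod_j(-\partial_{y_j})$ and $f(M)(x)=\det(M)/(y_1\cdots y_n)$. Therefore
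\begin{equation}\label{fM}
f(M)(P^{l-1},x)=\det(M)\,\frac{((l-1)!)^n}{Q(x)^l}.
\end{equation}
By \eqref{eigen}, an element $A\in\fV$ multiplies the $y_j$ by scalars whose product is $1$. So $\det(A)=1$, $Q(xA)=Q(x)$ and $A^TP=P$, and \eqref{equiv} becomes
\begin{equation}\label{inv}
f(A\sigma)(P^{l-1},x)=f(\sigma)(P^{l-1},xA)\qquad(A\in\fV).
\end{equation}

\begin{definition}[The cycle]
Put
\[
\E=\rho\sum_{\pi}\sign(\pi)\,\big(1,\ A_{\pi(1)},\ A_{\pi(1)}A_{\pi(2)},\ \dots,\ A_{\pi(1)}\cdots A_{\pi(n-1)}\big),
\]
where $\pi$ ranges over the permutations of $1,\dots,n-1$ and
\[
\rho=(-1)^{n-1}\sign\det\big(\log|\rho_i(\epsilon_j)|\big)_{1\leq i,j\leq n-1}.
\]
\end{definition}

This chain defines a class in $H_{n-1}(\fV,\Z)$. Indeed, the faces which omit an inner entry cancel in pairs under adjacent transpositions. The face which omits the first entry for $\pi$ is a translate of the face which omits the last entry for $(\pi(2),\dots,\pi(n-1),\pi(1))$, and the two have opposite signs.

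The following identity is proved in Section \ref{sec-proof}.

\begin{lemma}\label{key}
For every nonzero $x\in\bL+\bu$ and every integer $l\geq1$,
\[
\sum_{A\in\fV}\psi(A\E)(P^{l-1},x)=\det(M)\,\frac{((l-1)!)^n}{Q(x)^l},
\]
and the series converges absolutely.
\end{lemma}

\begin{theorem}\label{thm-value}
For $\mathrm{Re}(s)>1+\frac k2$,
\[
\Psi_s(\E)(P^{l-1},\bu,M)=\det(M)\,((l-1)!)^n\,[U_\ff:V]\,\mathcal L(\fb,r,s).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{conv} we may sum \eqref{Psi} one $\fV$-orbit at a time. The factor $\Omega^k_s$ is constant on each orbit, and $\psi(\E)(P^{l-1},xA)=\psi(A\E)(P^{l-1},x)$ by \eqref{psi}. Hence Lemma \ref{key} gives
\begin{equation}\label{unfold}
\Psi_s(\E)(P^{l-1},\bu,M)=\det(M)\,((l-1)!)^n\sideset{}{'}\sum_{x\in(\bL+\bu)/\fV}\frac{\Omega^k_s(x,M)}{Q(x)^l}.
\end{equation}
The summand equals $\lambda(\xi)N_{F/\Q}(\xi)^{-s}$, and each nonzero $U_\ff$-orbit splits into $[U_\ff:V]$ orbits of $V$.
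\end{proof}

Taking $r=1$ and $V=V_\ff$ and using \eqref{partial}, we obtain the precise form of the main theorem.

\begin{corollary}\label{param}
For $\mathrm{Re}(s)>1+\frac k2$,
\[
\mathcal L_\ff(\chi,\fb;s)=\frac{\chi(\fb)}{N_{F/\Q}(\fb)^s}\cdot
\frac{\Psi_s(\E)(P^{l-1},\bu,M)}{\det(M)\,((l-1)!)^n\,[U_\ff:V_\ff]}.
\]
\end{corollary}

The determinants attached to two bases of $F/K$ differ by a factor in $K^\times$, and we are free to replace $(\Lambda_1,m_1)$ by $(t^{-1}\Lambda_1,tm_1)$ for any $t\in K^\times$. So we can arrange that $\det(M)$ is the same for all $\fb$. This proves Theorem \ref{main}.

\begin{remark}
Theorem 3.2.5 and Corollary 3.2.6 of \cite{FKW} are printed with an additional factor $-1$. The sign above is the one that results from their Lemma 3.2.3, which agrees with Lemma \ref{key}. For $n=2$ it can be checked against \S\ref{n2}, where $\rho=-1$.
\end{remark}

\begin{remark}
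The class of $\Psi_s$ in $H^{n-1}(\Gamma,S)$ is nonzero for each $s$ in our range. Evaluation at $(P^{l-1},\bu,M)$ is a $\fV$-invariant functional on $S$, so otherwise \eqref{unfold}, which holds for every $l\geq1$, would vanish for every $l$. The sum in \eqref{unfold} has the form $\sum_qc_qq^{-l}$, where $q$ runs over the nonzero values of $Q$ on $\bL+\bu$, each $c_q$ is a positive integer times $\bar q^k|q|^{-2s}$, and $\sum|c_q|<\infty$. The $q$ lie in a lattice in $\CC$. These sums are therefore the Taylor coefficients at $0$ of the meromorphic function $\sum_qc_q/(q-z)$, which has poles and so is not zero.
\end{remark}

\section{Proof of Lemma \ref{key}}\label{sec-proof}

\subsection{Strategy of the proof}

Fix $x$ and $l$. Put $d=n-1$, and write $A^a$ for the element of $\fV$ with exponent vector $a\in\Z^d$ in the basis $A_1,\dots,A_d$. We use the standard triangulation of $\R^d$. Its $d$-simplices $\Delta=\Delta(a,\pi)$ are indexed by $a\in\Z^d$ and the permutations $\pi$ of $1,\dots,d$, and have the vertices
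\[
b_0=a,\qquad b_j=b_{j-1}+e_{\pi(j)}\quad(1\leq j\leq d),
\]
where $e_1,\dots,e_d$ is the standard basis. This ordering of the vertices has orientation $\sign(\pi)$ in $\R^d$.

A \emph{labelling} $\mu$ attaches to every $b\in\Z^d$ a column vector $\mu(b)\in\CC^n$ with $x\mu(b)\neq0$. Abbreviate $f(\sigma)(P^{l-1},x)$ to $\Phi(\sigma)$, and put
\[
\Phi(\mu,\Delta)=\sign(\pi)\,\Phi\big(\mu(b_0),\dots,\mu(b_d)\big),\qquad
\Sigma(\mu)=\sum_\Delta\Phi(\mu,\Delta).
\]
As $\Phi$ is alternating, $\Phi(\mu,\Delta)$ may be computed from any ordering of the vertices, with the orientation of that ordering in place of $\sign(\pi)$.

The \emph{color} $c(b)$ of $b\in\Z^d$ is the least index $j$ such that $|xA^bM_j|=\|xA^b\|$. We compare the two labellings
\[
v(b)=\tau(A^b,x),\qquad w(b)=A^bM_{c(b)} .
\]
By the definitions of $\psi$ and $\E$, the sum in Lemma \ref{key} is $\rho\,\Sigma(v)$. By \eqref{eigen}, $w(b)$ is a nonzero multiple of $M_{c(b)}$. Hence
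\[
\Phi(w,\Delta)=\nu(\Delta)\,\Phi(M),\qquad
\nu(\Delta)=\sign(\pi)\sign\big(c(b_0),\dots,c(b_d)\big),
\]
where the last sign is that of a permutation of $1,\dots,n$, and is $0$ if a color is repeated. In view of \eqref{fM}, Lemma \ref{key} follows once we show that $\Sigma(v)$ converges absolutely and that
\[
\Sigma(v)=\Sigma(w),\qquad\sum_\Delta\nu(\Delta)=\rho .
\]
These are Lemmas \ref{exchange} and \ref{sperner}.

\subsection{Exchanging the labels}

Call a labelling $\mu$ \emph{mixed} if $\mu(b)\in\{v(b),w(b)\}$ for every $b$.

\begin{lemma}\label{dominate}
There is a constant $C$ such that $|\Phi(\mu,\Delta(a,\pi))|\leq C\|xA^a\|^{-1}$ for all $a$ and $\pi$ and all mixed labellings $\mu$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the matrix with columns $A^{-a}\mu(b_j)$, $0\leq j\leq d$. By \eqref{inv}, the term to be bounded is $\pm f(\sigma)(P^{l-1},xA^a)$. Each column of $\sigma$ is a column of $A^e$ or of $A^eM$ for some $e\in\{0,1\}^d$, so only finitely many $\sigma$ occur.

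The products of $xA^a$ with these columns are the numbers $x\mu(b_j)$. Now $xv(b)$ is a nonzero coordinate of $xA^b\in\bL+\bu$, hence a nonzero element of a fixed fractional ideal of $K$. Also $|xw(b)|=\|xA^b\|\geq|Q(x)|^{1/n}$. Both are therefore bounded away from zero independently of $b$, and Lemma \ref{decay} applies.
\end{proof}

\begin{lemma}\label{exchange}
The series $\Sigma(v)$ and $\Sigma(w)$ converge absolutely and are equal.
\end{lemma}

\begin{proof}
By Lemmas \ref{dominate} and \ref{orbit}, the series $\Sigma(\mu)$ for all mixed $\mu$ have a common summable majorant.

Suppose that two mixed labellings $\mu$ and $\mu'$ differ at a single vertex $b$. Only the finitely many simplices containing $b$ contribute to $\Sigma(\mu')-\Sigma(\mu)$. List the vertices of such a simplex with $b$ first, and let $\sigma_1,\dots,\sigma_d$ be the labels of the others. The relation \eqref{cocycle} for $\mu(b),\mu'(b),\sigma_1,\dots,\sigma_d$ reads
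\begin{multline*}
\Phi(\mu'(b),\sigma_1,\dots,\sigma_d)-\Phi(\mu(b),\sigma_1,\dots,\sigma_d)\\
=\sum_{j=1}^d(-1)^j\,\Phi(\mu(b),\mu'(b),\sigma_1,\dots,\widehat{\sigma_j},\dots,\sigma_d).
\end{multline*}
Thus $\Phi(\mu',\Delta)-\Phi(\mu,\Delta)$ is a sum over the facets of $\Delta$ which contain $b$, taken with their boundary orientations. The term of a facet depends only on the oriented facet, and changes sign with the orientation. Every facet containing $b$ lies in exactly two simplices, and they induce opposite orientations on it. So all terms cancel, and $\Sigma(\mu')=\Sigma(\mu)$.

Now enumerate $\Z^d$, and let $\mu_N$ agree with $w$ at the first $N$ points and with $v$ elsewhere. We have shown that $\Sigma(\mu_N)=\Sigma(v)$ for every $N$. For each $\Delta$ we have $\Phi(\mu_N,\Delta)=\Phi(w,\Delta)$ once $N$ is large. By dominated convergence, $\Sigma(\mu_N)\to\Sigma(w)$.
\end{proof}

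\subsection{Counting the simplices}

We recall two properties of the Brouwer degree \cite[Chapter 1]{Dei}. Let $g$ be a continuous map from a closed ball $B\subset\R^d$ to an oriented real vector space of dimension $d$, with no zero on $\partial B$. The integer $\deg(g,B,0)$ is invariant under homotopies with no zero on $\partial B$. If $g$ has finitely many zeros, and agrees near each of them with an affine bijection, then $\deg(g,B,0)$ is the sum of the orientation signs of these bijections.

\begin{lemma}\label{sperner}
Only finitely many simplices carry all $n$ colors, and $\sum_\Delta\nu(\Delta)=\rho$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_n$ be the orthogonal projections to $W$ of the standard basis of $\R^n$. Then $\langle p_j,t\rangle=t_j$ for $t\in W$, and up to a scalar the only linear relation among the $p_j$ is $\sum p_j=0$. Orient $W$ by the ordered simplex $(p_1,\dots,p_n)$. We compare two maps from $\R^d$ to $W$.

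The first is the map $g$ which is affine on each simplex and satisfies $g(b)=p_{c(b)}$ for $b\in\Z^d$. Its zeros are exactly the barycenters of the simplices $\Delta$ which carry all $n$ colors. On such a simplex $g$ agrees with an affine bijection of orientation sign $\nu(\Delta)$.

The second is the affine bijection $\phi(z)=\ell(x)+\sum_jz_j\Log\epsilon_j$. Its orientation sign is $\rho$. To see this, forget the last coordinate of $W$. The linear part of $\phi$ becomes the matrix $(\log|\rho_i(\epsilon_j)|)_{i,j\leq d}$, and $(p_1,\dots,p_n)$ becomes a translate of $(e_1,\dots,e_d,0)$, which has orientation $(-1)^d$.

For $b\in\Z^d$ we have $\phi(b)=\ell(xA^b)$, so $c(b)$ is the index of a largest coordinate of $\phi(b)$. Let $D$ be the diameter of $\phi([0,1]^d)$. If $b$ is a vertex of a simplex containing $z$, then \eqref{max} gives
\[
\langle g(b),\phi(z)\rangle=\phi(z)_{c(b)}\ \geq\ \phi(b)_{c(b)}-D\ \geq\ \frac{|\phi(b)|}n-D\ \geq\ \frac{|\phi(z)|}n-2D .
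\]
Since $g(z)$ is a convex combination of these $g(b)$, there is a ball $B$ such that $\langle g(z),\phi(z)\rangle>0$ for all $z$ outside the interior of $B$. In particular all zeros of $g$ and $\phi$ lie inside $B$, which proves the first assertion. Moreover the homotopy $(1-t)g+t\phi$, $0\leq t\leq1$, has no zero on $\partial B$, because its inner product with $\phi$ is positive there. Therefore
\[
\sum_\Delta\nu(\Delta)=\deg(g,B,0)=\deg(\phi,B,0)=\rho.\qedhere
\]
\end{proof}

This completes the proof of Lemma \ref{key}, and with it that of Theorem \ref{main}.

\end{document}
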